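\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\ncn}{\mathrm{NC}}
\newcommand{\nell}{\mathrm{NC}_{\ell_1}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Surjectively universal spaces from a James tree norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Dodos's characterization of the classes
of Banach spaces whose members are all quotients of one separable space not
containing $\ell_1$. The universal space is an explicit vector-valued James
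tree space.
\end{abstract}

\maketitle


\section{Introduction}

If $(x_n)$ is dense in the unit sphere of a Banach space $X$, then
$(a_n)\mapsto\sum a_nx_n$ maps $\ell_1$ onto $X$. Thus $\ell_1$ has every
separable Banach space as a quotient. For a smaller class of spaces one may
hope to replace $\ell_1$ by a space that does not even contain it. We use the
terminology of \cite{Do}.

\begin{defn}
A Banach space $X$ is a \emph{quotient} of a Banach space $Y$ when some bounded
linear operator maps $Y$ onto $X$. When this holds for all $X$ in a class
$\ccc$, the space $Y$ is called \emph{surjectively universal} for $\ccc$.
\end{defn}

P. Dodos determined exactly when such a replacement is possible. Write $\sbs$
for the standard Borel space of separable Banach spaces, $\nell$ for the set of
its members with no subspace isomorphic to $\ell_1$, and $\phi$ for Bourgain's
$\ell_1$ index (see \S 2).

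\begin{thm}[{\cite[Theorem 2]{Do}}] \label{main}
For every $\ccc\subseteq\sbs$ the three conditions below are equivalent.
\begin{enumerate}
\item[(i)] Some separable Banach space containing no copy of $\ell_1$ is
surjectively universal for $\ccc$.
\item[(ii)] $\sup\{\phi(X):X\in\ccc\}<\omega_1$.
\item[(iii)] $\ccc\subseteq\aaa\subseteq\nell$ for some analytic set $\aaa$.
\end{enumerate}
\end{thm}

The difficulty lies in (iii)$\Rightarrow$(i). In \cite{Do}, each $X\in\aaa$ is
represented as a quotient of a space $E_X$ with a basis, the subspaces of $E_X$
are analyzed, and the spaces $E_X$ are shown to form an analytic class. They are
then glued together by the amalgamation theorem of S. A. Argyros and Dodos
\cite[Theorem 71]{AD}. That theorem rests in turn on the structure theory of
$\ell_2$ Baire sums, on thin sets, and on the interpolation method of
\cite{DFJP}. O. Kurka \cite{Ku} later gave an isometric variant of amalgamation,
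but we know of no other proof of Theorem \ref{main}.

Here the universal space is defined in one step, by formula \eqref{norm} below.
We use no intermediate spaces, no amalgamation theorem and no interpolation,
and we need neither Ramsey theory nor Rosenthal's $\ell_1$ theorem. The outcome
of the construction is as follows.

\begin{thm} \label{structure}
Let $\aaa\subseteq\sbs$ be analytic and let $1<p<\infty$. There is a Banach
space $Y$ with a monotone, boundedly complete Schauder basis such that
\begin{enumerate}
\item[(i)] every member of $\aaa$ is a quotient of $Y$;
\item[(ii)] every infinite-dimensional subspace of $Y$ contains a copy of
$\ell_p$ or a copy of an infinite-dimensional subspace of a member of $\aaa$.
\end{enumerate}
\end{thm}

The norm of $Y$ combines two classical ones: that of the James tree space
\cite{J2}, and that of the space which J. Lindenstrauss \cite{Li}, following
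R. C. James \cite{J1}, built from a dense sequence in a unit sphere. The idea
of laying out an analytic class along the branches of a tree comes from
\cite{AD} and has its roots in the work of B. Bossard \cite{Bos}. Further debts
are recorded in \S 3.4.

Section 2 lists the standard facts that we use. Theorem \ref{structure} is
proved in \S 3 and Theorem \ref{main} in \S 4. In \S 5 we remove a hypothesis
from another result of \cite{Do}.


\section{Background material}

Banach spaces are real, subspaces are closed, and $\nn=\{0,1,\dots\}$. We put
$U=C(2^\nn)$ and fix a countable dense subset $D$ of the unit sphere of $U$.

\subsection{Trees}

A \emph{tree} on a set $\Lambda$ is a set $T$ of finite sequences in $\Lambda$
that contains all initial segments of its members. We write $s\sqsubset t$ when
$t$ properly extends $s$, and $[T]$ for the set of infinite sequences whose
finite initial segments all lie in $T$. The derivative $T'$ consists of the
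nodes with a proper extension in $T$, and $T$ is \emph{pruned} if $T'=T$.
Iterating, with intersections at limit ordinals, gives the trees $T^\xi$. We
have $[T]=\varnothing$ exactly when some $T^\xi$ is empty, and the least such
$\xi$ is the \emph{order} $o(T)$. By induction on $\xi$,
\begin{equation} \label{monotone}
\text{if } \psi:R\to T \text{ preserves} \sqsubset, \text{ then }
\psi(R^\xi)\subseteq T^\xi.
\end{equation}

\subsection{Analytic classes of Banach spaces}

The standard Borel space $\sbs$ is the set of subspaces of $U$, with the
$\sigma$-algebra generated by the sets $\{X:X\cap O\neq\varnothing\}$ for
$O\subseteq U$ open \cite{Bos}. In particular, $\{X:\dist(u,X)<r\}$ is Borel
for all $u\in U$ and $r>0$. Besides the usual closure properties of analytic
sets, we need their tree representation \cite[25.2]{Ke}: if $D$ is given the
discrete topology, then every analytic subset of $D^\nn$ is the projection of
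$[T]$ for some pruned tree $T$ on $D\times\nn$.

\subsection{Bourgain's index}

For a separable Banach space $X$ and $\delta\geq1$, let $\mathbf{T}(X,\delta)$
be the tree of finite sequences $(x_i)$ in $X$ satisfying
\[ \delta^{-1}\sum|a_i|\leq\Big\|\sum a_ix_i\Big\|\leq\delta\sum|a_i| \]
for all scalars $(a_i)$. If $X$ contains a copy of $\ell_1$, then
$\phi(X)=\omega_1$. Otherwise $\phi(X)=\sup_\delta o(\mathbf{T}(X,\delta))$,
and this ordinal is countable \cite{Bou}.

\subsection{Block sequences and strictly singular operators}

An operator is \emph{strictly singular} if it is bounded below on no
infinite-dimensional subspace; compact operators are examples. We use three
textbook facts \cite[1.a.11, 2.c.5 and 2.a.2]{LT}.
\begin{enumerate}
\item[(F1)] In a space with a basis, each infinite-dimensional subspace contains
a copy of a \emph{block subspace}, that is, of the closed span of a block
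sequence.
\item[(F2)] A finite sum of strictly singular operators is strictly singular.
\item[(F3)] For $1\leq p<\infty$, each infinite-dimensional subspace of $\ell_p$
contains a copy of $\ell_p$.
\end{enumerate}


\section{A vector-valued James tree space}

\subsection{Definitions}

Fix $1<p<\infty$, a non-empty pruned tree $T$ on a countable set, and a unit
vector $u_t\in U$ for each non-empty $t\in T$. List the non-empty nodes so that
each comes after its proper initial segments, and use this list to identify
them with the elements of $\nn$. Then $s\sqsubset t$ implies $s<t$. Intervals
always refer to the usual order of $\nn$.

A \emph{path} is a $\sqsubset$-chain $P\subseteq\nn$ (empty, finite or infinite)
that contains all $\sqsubset$-predecessors of its elements. The set $\ppp$ of
paths is closed in $2^\nn$, hence compact. If a path $P$ contains a node
$t\geq m$, then $P\cap[0,m)=\{s<m:s\sqsubset t\}$. So for any paths $P$ and $P'$,
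\begin{equation} \label{split}
P\cap[0,m)\neq P'\cap[0,m)\ \Longrightarrow\ P\cap P'\cap[m,\infty)=\varnothing.
\end{equation}
A \emph{segment} is a set $P\setminus P'$, where $P'\subseteq P$ are finite
paths. If $P$ is a path, then so is $P\cap[0,m)$. Hence the intersection of a
path or a segment with a bounded interval is a segment.

\begin{defn} \label{space}
For $z\in c_{00}(\nn)$ and $I\subseteq\nn$ put
$S_Iz=\sum_{t\in I}z(t)u_t\in U$. Let $Y$ be the completion of $c_{00}(\nn)$
with respect to
\begin{equation} \label{norm}
\|z\|=\sup\Big\{\Big(\sum_{i=1}^r\|S_{I_i}z\|_U^p\Big)^{1/p}:
I_1,\dots,I_r\text{ are pairwise disjoint segments}\Big\}.
\end{equation}
\end{defn}

Singletons are segments, so $\max_t|z(t)|\leq\|z\|\leq\sum_t|z(t)|$.
Intersecting the segments in \eqref{norm} with intervals shows that the unit
vectors $(e_t)$ form a normalized monotone basis of $Y$, and that
\begin{equation} \label{lower}
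\|z_1+\dots+z_n\|^p\geq\|z_1\|^p+\dots+\|z_n\|^p
\end{equation}
whenever $z_1,\dots,z_n$ are supported in pairwise disjoint bounded intervals.
By \eqref{lower} the basis is boundedly complete. Finally, for each path $P$
the map $S_P$ extends to an operator $S_P:Y\to U$ of norm at most one.

\subsection{Preliminary tools}

Throughout this subsection, $V$ is a block subspace of $Y$ such that
\emph{$S_P|_V$ is strictly singular for every path $P$}. Our aim is to find
$\ell_p$ in $V$.

\begin{prop} \label{flat}
For all $m_0\in\nn$ and $\ee>0$ there is a unit vector $z\in V$, with finite
support contained in $[m_0,\infty)$, such that $\|S_Iz\|\leq\ee$ for every
segment $I$.
\end{prop}

\begin{proof}
Fix positive integers $n$ and $N$ with $4n^{-1/p}\leq\ee$ and $N\geq n^{p+1}$.
Call a path $P$ \emph{heavy} for a unit vector $z$ if $\|S_Pz\|>1/n$. We look
for $n$ successive unit vectors in $V$ such that no path is heavy for two of
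them.
\medskip

\noindent\textsc{Step 1:} \textit{for every $m$ there is $m'>m$ such that, given
at most $N$ paths, there is a unit vector in $V$ supported in $[m,m')$ for which
none of them is heavy.}

Adding empty paths if necessary, consider $(P_1,\dots,P_N)\in\ppp^N$. By (F2),
the operator $z\mapsto(S_{P_1}z,\dots,S_{P_N}z)$ from $V$ to $U^N$ is strictly
singular. It is therefore not bounded below on the linear span of any tail of
the block sequence generating $V$. So there is a unit vector $z\in V$, with
finite support in $[m,\infty)$, for which no $P_i$ is heavy. Since $S_Pz$ depends
only on the intersection of $P$ with the support of $z$, the same $z$ works on a
neighborhood of $(P_1,\dots,P_N)$. By compactness, finitely many vectors suffice
for all of $\ppp^N$. Take $m'$ beyond their supports.
\medskip

\noindent\textsc{Step 2:} \textit{if a unit vector $z$ is supported in $[m,m')$,
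then $\{P\cap[0,m):P\text{ is heavy for }z\}$ has at most $n^p$ elements.}

Suppose that $P_1,\dots,P_r$ are heavy for $z$ and have distinct intersections
with $[0,m)$. By \eqref{split}, the segments $P_i\cap[m,m')$ are pairwise
disjoint. Using them in \eqref{norm} gives $rn^{-p}\leq\|z\|^p=1$.
\medskip

\noindent\textsc{Step 3:} \textit{selection from right to left.}

Starting from $m_0$, apply Step 1 repeatedly to get $m_0<m_1<\dots<m_n$. We
choose unit vectors $z_n,z_{n-1},\dots,z_1$ in $V$, in this order, with $z_j$
supported in $[m_{j-1},m_j)$. Once $z_k$ has been chosen, put
\[ \hhh_k=\{P\cap[0,m_{k-1}):P\text{ is heavy for }z_k\}. \]
By Step 2, the set $\bigcup_{k>j}\hhh_k$ consists of at most $n\cdot n^p\leq N$
paths. By Step 1, we can choose $z_j$ so that none of them is heavy for $z_j$.

Suppose that $P$ is heavy for $z_k$ and that $j<k$. The path $P\cap[0,m_{k-1})$
lies in $\hhh_k$ and agrees with $P$ on the support of $z_j$, so $P$ is not heavy
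for $z_j$. Thus each path is heavy for at most one of our vectors, and
$w=z_1+\dots+z_n$ satisfies
\[ \|S_Pw\|\leq1+\frac{n-1}{n}\leq2\qquad\text{for all }P\in\ppp. \]
Consequently $\|S_Iw\|\leq4$ for every segment $I$. Since $\|w\|\geq n^{1/p}$
by \eqref{lower}, we may take $z=w/\|w\|$.
\end{proof}

\begin{prop} \label{lp}
The space $V$ contains a copy of $\ell_p$.
\end{prop}

\begin{proof}
By Proposition \ref{flat}, choose recursively a normalized block sequence
$(z_k)_{k\geq1}$ in $V$ such that
\begin{equation} \label{small}
|F_k|\cdot\|S_Iz_k\|\leq2^{-k}\qquad\text{for every segment }I,
\end{equation}
where $F_k$ is the union of the supports of the $z_j$ with $j<k$.

Let $I_1,\dots,I_r$ be pairwise disjoint segments. The vector
$(\|S_{I_i}z_k\|)_{i=1}^r$ lies in the unit ball of $\ell_p^r$. Write it as
$b_k+c_k$, where $b_k$ keeps the coordinates $i$ with $I_i\cap F_k=\varnothing$
and $c_k$ keeps the others. At most $|F_k|$ of the segments meet $F_k$, so
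$\|c_k\|_p\leq2^{-k}$ by \eqref{small}. If $b_k(i)\neq0$, then $z_k$ is the first
term of the sequence whose support meets $I_i$. Hence the $b_k$ are disjointly
supported. For every finitely supported scalar sequence $a=(a_k)$ we obtain
\[ \Big(\sum_{i=1}^r\Big\|S_{I_i}\sum_ka_kz_k\Big\|^p\Big)^{1/p}
\leq\Big\|\sum_k|a_k|b_k\Big\|_p+\sum_k|a_k|\,\|c_k\|_p\leq2\|a\|_p. \]
Together with \eqref{lower}, this gives
$\|a\|_p\leq\|\sum_ka_kz_k\|\leq2\|a\|_p$.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Adding a one-dimensional space to $\aaa$ does not weaken the conclusion, so we
assume that $\aaa$ contains one. Then
\[ A=\big\{(d_n)\in D^\nn:\exists X\in\aaa\ \ \forall n\ \
\dist(d_n,X)<2^{-n}\big\} \]
is non-empty. It is analytic, because $\aaa$ is analytic and each condition
$\dist(d_n,X)<2^{-n}$ defines a Borel subset of $D^\nn\times\sbs$. Take a pruned
tree $T$ on $D\times\nn$ such that $A$ is the projection of $[T]$. For a
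non-empty $t\in T$, let $u_t$ be the $D$-coordinate of the last entry of $t$.
Thus \emph{the members of $A$ are exactly the sequences $(u_{t_n})$, where
$\{t_0\sqsubset t_1\sqsubset\cdots\}$ is an infinite path}. Let $Y$ be the space
of Definition \ref{space}. The properties of its basis were noted in \S 3.1.

\begin{claim} \label{perturb}
Let $P=\{t_0\sqsubset t_1\sqsubset\cdots\}$ be an infinite path, let $X\in\sbs$,
and let $x_n\in X$ satisfy $\|x_n-u_{t_n}\|<2^{-n}$ for all $n$. Then there is a
bounded operator $Q:Y\to X$ such that $Qe_{t_n}=x_n$ for all $n$ and
$Q-S_P:Y\to U$ is compact.
\end{claim}

\begin{proof}[Proof of Claim \ref{perturb}]
The coordinate functionals of $Y$ have norm one. So
$Kz=\sum_nz(t_n)(x_n-u_{t_n})$ is a norm-convergent sum of operators of rank at
most one, and $K$ is compact. The operator $Q=S_P+K$ sends $e_{t_n}$ to $x_n$ and
all other basis vectors to $0$. Its range therefore lies in $X$.
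\end{proof}

\noindent (i) Let $X\in\aaa$; we may assume that $X\neq\{0\}$. Choose a dense
sequence $(x_n)$ in the unit sphere of $X$, and $d_n\in D$ with
$\|x_n-d_n\|<2^{-n}$. Then $(d_n)\in A$, so Claim \ref{perturb} gives an operator
$Q:Y\to X$ such that the image $Q(B_Y)$ of the unit ball contains every $x_n$.
The closure of this convex set contains $B_X$. As in the proof of the open
mapping theorem, it follows that $Q$ is onto.
\medskip

\noindent (ii) Let $W$ be an infinite-dimensional subspace of $Y$, and suppose
that no infinite-dimensional subspace of $W$ embeds into a member of $\aaa$. By
(F1), $W$ contains a copy of a block subspace $V$. Every operator from $V$ into a
member of $\aaa$ is then strictly singular.

If a path $P$ is finite, then $S_P$ has finite rank. If it is infinite, then by
the definition of $A$ and Claim \ref{perturb}, $S_P$ is the sum of a compact
operator and an operator into a member of $\aaa$. In either case $S_P|_V$ is
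strictly singular, by (F2). Proposition \ref{lp} shows that $V$, and hence $W$,
contains a copy of $\ell_p$. \qed

\subsection{Comments}

Let $p=2$. If $T$ is the dyadic tree and all the $u_t$ are equal, then
\eqref{norm} is the James tree norm. If $T$ has a single branch and $(u_t)$ is
dense in the unit sphere of $X$, then \eqref{norm} is Lindenstrauss's norm, while
$\sup_P\|S_Pz\|$ is the norm of Dodos's space $E_X$.

The plan of \S 3.2, which is to find vectors that are small on all segments and
deduce an upper estimate, is the familiar one for spaces of James tree type. So
is the counting in Step 2; see \cite{J2,AI,AD}. The selection of the vectors is
commonly made with Ramsey's theorem, as in the theorem of I. Amemiya and T. Ito
\cite{AI} (see \cite[\S 3]{AGM} for a recent account). Steps 1 and 3 take the
place of that argument: compactness fixes the intervals in advance, and this
allows the vectors to be chosen in reverse order.


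\section{Proof of the main result}

Only the last implication below uses \S 3. The first is the lifting argument of
\cite[Lemma 10]{Do}, and the second also follows from Bossard's theorem that
$\phi$ is a co-analytic rank \cite{Bos}. We prove both directly.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii) Let $Y$ be as in (i), let $X\in\ccc$, and let $Q:Y\to X$ be
bounded and onto. Choose $C\geq\max\{1,\|Q\|\}$ and, for each $x\in X$, a vector
$\tilde x\in Y$ with $Q\tilde x=x$ and $\|\tilde x\|\leq C\|x\|$. If
$(x_i)\in\mathbf{T}(X,\delta)$, then
\[ \frac1{C\delta}\sum|a_i|\leq\frac1C\Big\|\sum a_ix_i\Big\|
\leq\Big\|\sum a_i\tilde x_i\Big\|\leq C\delta\sum|a_i|, \]
so $(\tilde x_i)\in\mathbf{T}(Y,C\delta)$. By \eqref{monotone},
$\phi(X)\leq\phi(Y)<\omega_1$.
\medskip

\noindent (ii)$\Rightarrow$(iii) Let $\xi<\omega_1$ bound $\phi$ on $\ccc$. For
$X\in\sbs$ and an integer $k\geq2$, let $R_k(X)$ be the tree of finite sequences
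$(d_i)$ in $D$ such that $\dist(d_i,X)<1/k$ for all $i$ and
$\|\sum a_id_i\|\geq\frac2k\sum|a_i|$ for all scalars $(a_i)$. Since $D$ is
countable, induction on $\eta\leq\xi$ shows that $\{X:s\in R_k(X)^\eta\}$ is
Borel for each finite sequence $s$ in $D$. Hence
\[ \aaa=\{X\in\sbs:R_k(X)^\xi=\varnothing\text{ for all }k\geq2\} \]
is Borel.

Let $X\in\ccc$. Replacing each $d\in D$ with $\dist(d,X)<1/k$ by a fixed vector
of $X$ within $1/k$ of $d$ maps $R_k(X)$ into $\mathbf{T}(X,k)$ and preserves
$\sqsubset$. So $X\in\aaa$ by \eqref{monotone}.

Now suppose that $X\in\sbs$ contains a copy of $\ell_1$. For some $k$ there is
an infinite sequence of unit vectors $x_i\in X$ with
$\|\sum a_ix_i\|\geq\frac3k\sum|a_i|$ for all finitely supported $(a_i)$.
Choosing $d_i\in D$ with $\|d_i-x_i\|<1/k$ gives an element of $[R_k(X)]$, so
$X\notin\aaa$. Thus $\ccc\subseteq\aaa\subseteq\nell$.
\medskip

\noindent (iii)$\Rightarrow$(i) Apply Theorem \ref{structure} to $\aaa$ with
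$p=2$. The resulting space $Y$ is separable and surjectively universal for
$\ccc$. If it contained a copy of $\ell_1$, then some infinite-dimensional
subspace of $\ell_1$ would embed into $\ell_2$ or into a member of $\aaa$. By
(F3), so would $\ell_1$ itself, which is impossible.
\end{proof}


\section{A related result}

An infinite-dimensional Banach space $Z$ is \emph{minimal} if it embeds into each
of its infinite-dimensional subspaces. Let $\ncn_Z$ be the set of members of
$\sbs$ containing no copy of $Z$. The next statement appears in
\cite[Theorem 28 and Corollary 33]{Do} under the additional hypothesis that $Z$
does not contain $c_0$.

\begin{cor}
Let $Z$ be any minimal Banach space and let $\aaa\subseteq\ncn_Z\cap\nell$ be
analytic. Then some space with a Schauder basis, containing neither $Z$ nor
$\ell_1$, is surjectively universal for $\aaa$.
\end{cor}

\begin{proof}
By (F3), $Z$ cannot embed into both $\ell_2$ and $\ell_3$. Choose $p\in\{2,3\}$
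such that $Z$ does not embed into $\ell_p$, and let $Y$ be given by Theorem
\ref{structure}. By part (ii) of that theorem, a minimal space that embeds into
$Y$ also embeds into $\ell_p$ or into a member of $\aaa$. This excludes both $Z$
and $\ell_1$.
\end{proof}

Dodos's construction has a further feature, which is not part of Theorem
\ref{main}: his space contains complemented copies of the members of $\aaa$ with
the bounded approximation property \cite[Theorem 28]{Do}. Ours need not, since
a space with a boundedly complete basis contains no copy of $c_0$. On the other
hand, bounded completeness shows that the space in Theorem \ref{main}(i) can
always be taken to be a separable dual space \cite[1.b.4]{LT}.


\end{document}
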